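\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Minimal genus surfaces and the free Seifert matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manch\'on showed that the blocks of the Seifert graph of a diagram put the Seifert matrix of its projection surface in block triangular form. We lift this result to the free Seifert matrix, whose entries lie in the group ring of a free group, and prove a converse. The corank of this matrix measures exactly how much the surface can be simplified inside its own exterior. When the corank is zero, the boxes of the finest triangular form correspond to the regions cut out by a maximal family of disjoint minimal genus Seifert surfaces, except that certain polynomials in one variable may factor further. Apart from that exception, a non-fibred knot with a minimal projection surface has a unique minimal genus Seifert surface if and only if the matrix is irreducible. We also characterize the signed Seifert graphs for which Seifert's algorithm gives minimal genus.
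\end{abstract}

\section{Introduction}\label{introS}

Links and surfaces are oriented. A Seifert surface may be disconnected, but has no closed components. It is \emph{minimal} if its Euler characteristic is as large as possible; for a knot this means minimal genus.

Let $F$ be a connected Seifert surface for a link $L$, and assume that its exterior $H$ is a handlebody. The main example is the \emph{projection surface}, obtained by applying Seifert's algorithm to a connected diagram. The boundary of $H$ consists of two copies $F^+$ and $F^-$ of $F$, which meet along a copy $\gamma$ of $L$. The groups $\pi_1(F)$ and $X=\pi_1(H)$ are free of rank $n=1-\chi(F)$, and the inclusion of $F^+$ gives a homomorphism $\varphi:\pi_1(F)\to X$, with image $S$. Choose bases $a_1,\dots,a_n$ and $x_1,\dots,x_n$ of these groups with ${\rm lk}(a_i,x_j)=\delta_{ij}$. The exponent sum of $x_j$ in $\varphi(a_i)$ is then the entry ${\rm lk}(a_i^+,a_j)$ of the Seifert matrix $M$. If we take Fox derivatives in place of exponent sums, we get the \emph{free Seifert matrix}
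$$
\M=\left(\frac{\partial\varphi(a_i)}{\partial x_j}\right)_{1\le i,j\le n},
$$
which we regard as a matrix over $\Lambda=\C[X]$. Its value $\M(1)$ at $x_1=\dots=x_n=1$ is $M$.

The Seifert graph of a diagram has a vertex for each Seifert circle and a signed edge for each crossing. Each of its blocks $B_i$ determines a subsurface $F_i$ of the projection surface. Manch\'on \cite[Theorem 4]{Manchon} proved that, for some order of the blocks, $M$ is block triangular with the Seifert matrices of the $F_i$ as diagonal boxes. If the edges of each block have a single sign, the boxes are nonsingular, and Cromwell's theorem \cite{Cromwell} that homogeneous diagrams have minimal projection surfaces follows. Two questions remain. A singular box gives no information, since the surface may still be minimal. And one would like to know whether there are finer triangular forms, and what they mean. Both questions have exact answers for $\M$. Our starting point is the following lift, which gives Manch\'on's theorem when the variables are set equal to $1$.

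\medskip

\noindent{\bf Theorem \ref{blocksT}.} {\it Let $F$ be the projection surface of a connected diagram. For some order of the blocks there are invertible matrices $U,V$, with $U(1)=V(1)=I$, such that $U\M V$ is block triangular, with the free Seifert matrices of the $F_i$ as diagonal boxes.}

\medskip

The ring $\Lambda$ lies in the skew field $\D$ of Malcev--Neumann series of $X$, and the words \emph{rank}, \emph{corank} and \emph{nonsingular} refer to $\D$. A \emph{Seifert surface in $H$} is a compact properly embedded surface with boundary $\gamma$ and no closed components. These are the Seifert surfaces that meet $F$ only in $L$.

\medskip

\noindent{\bf Theorem \ref{corankT}.} {\it The corank of $\M$ is the maximum of $\frac12(\chi(\Sigma)-\chi(F))$ over the Seifert surfaces $\Sigma$ in $H$. The surface $F$ is minimal if and only if $\M$ is nonsingular.}

\medskip

Two square matrices over $\Lambda$ are \emph{equivalent} if, after adding identity boxes, they differ by invertible factors on the left and on the right. A nonsingular matrix is \emph{irreducible} if it is not invertible over $\Lambda$ and is not equivalent to a block triangular matrix with two non-invertible diagonal boxes. It is \emph{cyclic} if it is equivalent to one of the $1\times1$ matrices
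$$
x-1,\qquad 1+x+\dots+x^{k-1}\qquad(1\ne x\in X,\ k\ge2).
$$
A \emph{chain} is a sequence $F^+=\Sigma_0,\Sigma_1,\dots,\Sigma_m=F^-$ of minimal Seifert surfaces in $H$ with disjoint interiors, each separating the earlier ones from the later ones, and with no two consecutive ones parallel. For a knot, a maximal chain is a maximal family of $m$ disjoint, non-parallel, minimal genus Seifert surfaces containing $F$. Here is the main theorem.

\medskip

\noindent{\bf Theorem \ref{mainT}.} {\it Suppose that $F$ is minimal and is not a fibre, and let $\Sigma_0,\dots,\Sigma_m$ be any maximal chain. Then $\M$ is equivalent to a matrix
$$
\begin{pmatrix}A_1&&0\\ &\ddots&\\ *&&A_m\end{pmatrix}
$$
with one box for each pair of consecutive surfaces, and every $A_i$ is irreducible or cyclic.}

\medskip

By Cohn's factorization theorem \cite[Chapter 3]{Cohn}, the irreducible boxes of a nonsingular matrix are unique up to order and equivalence. So, outside the cyclic boxes, no algebraic manipulation yields a finer triangular form than the one given by Seifert surfaces. The exception is necessary (Example~\ref{annulusE}).

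We now discuss earlier work. The argument for Theorem~\ref{blocksT} is in essence that of Stallings for plumbings of fibres \cite{Stallings}. The second sentence of Theorem~\ref{corankT} can also be deduced from the detection of tautness by twisted or $\ell^2$ homology, due to Friedl and Kim \cite{FK} and Herrmann \cite{Herrmann}. Those results rest on the virtual fibring theorem, which we do not use; see also \cite{JKS}. The algebraic half of Theorem~\ref{corankT} is a theorem of Jaikin-Zapirain \cite{Jaikin}, reproved here as Theorem~\ref{rankT}. It is familiar that disjoint Seifert surfaces make invariants factor, and sufficient conditions for uniqueness in terms of Floer homology or the Alexander polynomial were found by Juh\'asz \cite{Juhasz} and, for homogeneous links, by Banks \cite{Banks}. Kobayashi \cite{Kobayashi} studied uniqueness with sutured manifolds. What is new, to our knowledge, is the opposite direction: a factorization of the matrix produces a subgroup (Theorem~\ref{atomT}), and then a surface.

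Section~\ref{triangularS} constructs the triangular forms. Section~\ref{boxS} passes from boxes to subgroups, and Section~\ref{surfaceS} from subgroups to surfaces. Section~\ref{applicationsS} gives the consequences for knots and diagrams.

\section{Triangular forms from blocks and from surfaces}\label{triangularS}

Matrices act on row vectors. By the chain rule, the Fox Jacobian of a composition of homomorphisms of free groups ending in $X$ is the product of the Jacobians, with entries mapped to $\Lambda$. A product $AB$ of square matrices is equivalent to $\left(\begin{smallmatrix}A&0\\-I&B\end{smallmatrix}\right)$. Conversely, a block triangular matrix is a product of its diagonal boxes, enlarged by identities, and invertible matrices. Thus triangular forms and factorizations are the same thing.

If $K\le X$, the elements $y-1$, for $y$ in a basis of $K$, are a basis of the kernel of $\Lambda\to\C[X/K]$. Hence for finitely generated $K\le K'\le X$ the cokernel of the Jacobian of the inclusion $K\to K'$ is
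$$
Q(K,K')=\ker\big(\C[X/K]\to\C[X/K']\big),
$$
which vanishes only if $K=K'$. The cokernel of $\M$ is $Q(S,X)$. Nonsingular matrices are equivalent exactly when their cokernels are isomorphic \cite[\S0.5]{Cohn}.

\begin{theorem}\label{blocksT}
Let $F$ be the projection surface of a connected diagram. For some order of the blocks there are invertible matrices $U,V$, with $U(1)=V(1)=I$, such that $U\M V$ is block triangular, with the free Seifert matrices of the $F_i$ as diagonal boxes.
\end{theorem}

\begin{proof}
The homology basis is a union of bases for the blocks. A change of base point, or of the free bases lifting it, multiplies $\M$ by matrices like $U$ and $V$. Since $F$ is an iterated Murasugi sum of the $F_i$ \cite{Cromwell,Manchon}, it suffices by induction to treat a Murasugi sum $F=F_1\cup F_2$.

The summands lie in complementary balls and meet in a polygon $\Pi$ of the separating sphere. Number them so that the positive side of $\Pi$ faces the first ball. The disc $E$ complementary to $\Pi$ cuts $H$ into copies $H_1,H_2$ of the exteriors of $F_1,F_2$. So $X=X_1*X_2$, and the union of the dual bases is a dual basis. Put $Z=H_1\cup(F_2\setminus\Pi)^+$. This is $H_1$ with $F_2$ attached along $\Pi^+$. It is also $H_1$ with $E\cup(F_2\setminus\Pi)^+$ attached along $E$, and the latter surface is the positive copy of $F_2$ in $\partial H_2$. We obtain two identifications of $\pi_1(Z)$ with $X_1*\pi_1(F_2)$. They differ by an automorphism $\alpha$ that fixes $X_1$ and becomes the identity when $X_1$ is killed. The inclusions $F^+\subset Z\subset H$ give $\varphi=({\rm id}*\varphi_2)\circ\alpha\circ(\varphi_1*{\rm id})$, so
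$$
\M=\begin{pmatrix}\M_1&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\ *&W\end{pmatrix}\begin{pmatrix}I&0\\0&\M_2\end{pmatrix}=\begin{pmatrix}\M_1&0\\ *&W\M_2\end{pmatrix},
$$
with $W$ invertible and $W(1)=I$.
\end{proof}

Now let $\Sigma$ be a Seifert surface in $H$. The closed connected surface $F^+\cup\Sigma$ bounds a connected submanifold $P(\Sigma)\subset H$. As $P(\Sigma)$ lies in $S^3$, its first Betti number is the genus of its boundary:
\begin{equation}\label{bettiE}
b_1(P(\Sigma))=n-\tfrac12\big(\chi(\Sigma)-\chi(F)\big).
\end{equation}
The image $K(\Sigma)$ of $\pi_1(P(\Sigma))$ in $X$ is a free group containing $S$, of rank at most this number. If $\Sigma$ is incompressible, in particular if it is minimal, then $P(\Sigma)$ is a handlebody with group $K(\Sigma)$, and the rank is exactly \eqref{bettiE}.

\begin{lemma}\label{parallelL}
Let $\Sigma,\Sigma'$ be incompressible, with disjoint interiors and $P(\Sigma)\subset P(\Sigma')$. They are parallel if and only if $K(\Sigma)=K(\Sigma')$.
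\end{lemma}

\begin{proof}
Suppose that the groups are equal. By van Kampen's theorem, each component of the region between the surfaces contains just one component of $\Sigma$, which carries its fundamental group. Such an irreducible manifold is a product \cite[Theorem 10.2]{Hempel}. The converse is clear.
\end{proof}

So a chain gives subgroups $S=K_0<\dots<K_m=X$ of rank $n$, where $K_i=K(\Sigma_i)$, and a factorization
\begin{equation}\label{factorE}
\M=A_1\cdots A_m
\end{equation}
in which $A_i$ is the Jacobian of $K_{i-1}\to K_i$. No $A_i$ is invertible.

There are only finitely many subgroups of least rank among those containing $S$. Indeed, the image of the core graph of $S$ in the Schreier graph of such a subgroup carries a free factor containing $S$, hence the whole subgroup. In particular maximal chains exist.

For knots the next lemma is due to Scharlemann and Thompson \cite{ST}, and we follow their method.

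\begin{lemma}\label{localL}
If $F$ is not minimal, some Seifert surface $\Sigma$ in $H$ has $\chi(\Sigma)>\chi(F)$.
\end{lemma}

\begin{proof}
If $F$ is compressible, compress it and discard any closed component. Otherwise pass to the infinite cyclic cover of the exterior of $L$. Consider the compact surfaces that divide it into a lower and an upper region, each containing one end, and that meet each boundary annulus in one longitude. Let $\chi'$ denote Euler characteristic with spheres omitted. Among these surfaces choose $\Sigma$ with $\chi'(\Sigma)>\chi(F)$, meeting the lifts of $F$ transversely in the least number of closed curves and in no arcs. A lift of a minimal surface shows that this is possible.

No intersection curve bounds a disc in a lift of $F$, since surgery on an innermost one does not decrease $\chi'$. By incompressibility none bounds a disc in $\Sigma$ either. If $\Sigma$ met a lift of $F$, the union and the intersection of their lower regions would have frontiers with total $\chi'$ equal to $\chi'(\Sigma)+\chi(F)$. After a small push, one of them would contradict the choice of $\Sigma$. So $\Sigma$ misses the lifts of $F$. These are connected, so $\partial\Sigma$ lies in one copy of $H$. Now discard the closed components.
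\end{proof}

\section{The subgroup associated to a box}\label{boxS}

This section is purely algebraic. We use Friedman's sheaves on graphs \cite{Friedman} and King's notion of stability \cite{King}. Studying a factorization through the hypersurface of matrix substitutions at which it degenerates is an idea found in \cite{HKV}.

\subsection{Sheaves on a graph}

A \emph{sheaf} $\cA$ on a finite oriented graph $\Theta$ consists of finite-dimensional complex vector spaces $\cA_v$ and $\cA_f$, for the vertices and edges, and linear maps $o:\cA_f\to\cA_{o(f)}$ and $t:\cA_f\to\cA_{t(f)}$ to the two ends of each edge. Subsheaves, quotients and tensor products are taken cell by cell. The number
$$
\chi(\cA)=\sum_v\dim\cA_v-\sum_f\dim\cA_f
$$
is additive in exact sequences. We call $\cA$
\begin{itemize}
\item \emph{folded} if all its maps are injective, and a \emph{local system} if they are bijective;
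\item \emph{nonnegative} if every subsheaf has $\chi\ge0$;
\item \emph{stable} if $\cA\ne0$, $\chi(\cA)=0$, and every proper nonzero subsheaf has $\chi>0$.
\end{itemize}
For a map of graphs $\pi$ we have the pullback $\pi^*$ and the pushforward $\pi_*$, which takes direct sums over fibres and preserves $\chi$.

Take a free variable $y_h$ for each half-edge $h$, and let $\cA_h:\bigoplus\cA_f\to\bigoplus\cA_v$ be the map at $h$, extended by zero. Put $\partial_\cA=\sum_h y_h\cA_h$. The Malcev--Neumann field of a free group contains the free skew field \cite{Lewin}. Over the latter, the nullity of $\sum y_h\cA_h$ is the maximum of $\dim W-\dim\sum_h\cA_hW$ over complex subspaces $W$ \cite[Theorem 1]{FR}. Replacing $W$ by the sum of its projections to the $\cA_f$, we find
\begin{equation}\label{nullityE}
\dim\ker\partial_\cA=\max\{-\chi(\cN):\cN\subset\cA\}.
\end{equation}

\begin{lemma}\label{nonnegativeL}
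Let $\cB$ be a nonnegative sheaf on $\Theta$, and let $\pi:\Theta'\to\Theta$ be an immersion of a finite graph.
\begin{enumerate}
\item If $\cC$ is folded, $\cB\otimes\cC$ is nonnegative.
\item The pullback $\pi^*\cB$ is nonnegative.
\item If $\Theta'$ is a circle and $\cL$ is a local system on it, $\pi_*\cL$ is nonnegative.
\item A nonzero morphism from a stable sheaf to $\cB$ is injective, and $\cB$ has only finitely many stable subsheaves up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By extending partial isomorphisms, we can embed a folded sheaf in a local system of any large rank $d$. So suppose that $\cC$ is a local system, with maps $\rho(y_h)\in GL_d(\C)$. The rule $\sum c_gg\mapsto\sum c_g\rho(g)g$ is a ring homomorphism from the Malcev--Neumann field to the $d\times d$ matrices over it. It takes $\partial_\cB$ to $\partial_{\cB\otimes\cC}$. By \eqref{nullityE} the first has a left inverse, hence so has the second, and \eqref{nullityE} applies again.

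(2) Subsheaves of $\pi^*\cB$ push forward to subsheaves of $\cB\otimes\pi_*\C$, and $\pi_*\C$ is folded.

(3) Each vertex space of $\pi_*\cL$ has an ordered basis in which the images of the half-edges are coordinate subspaces, each coordinate being used twice. A subspace has as many leading coordinates as its dimension. So for a subsheaf $\cN$, the dimensions at the half-edges incident to $v$ add up to at most $2\dim\cN_v$.

(4) The image has $\chi\ge0$, so the kernel is a proper subsheaf with $\chi\le0$ and vanishes. In particular a nonzero morphism between stable sheaves is an isomorphism. Let $\cU_1,\dots,\cU_k\subset\cB$ be stable and pairwise non-isomorphic, and suppose that the sum of the first $k-1$ is direct. Its intersection with $\cU_k$ has $\chi=-\chi(\sum_{i\le k}\cU_i)\le0$, so it is $0$ or $\cU_k$. In the second case $\cU_k$ would project isomorphically to another $\cU_i$. Thus the whole sum is direct, which bounds $k$.
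\end{proof}

Let $R_d$ be a product of copies of $GL_d(\C)$, one for each edge. We view $\rho\in R_d$ as the local system with all spaces $\C^d$, $o={\rm id}$ and $t=\rho_f$.

\begin{lemma}\label{countL}
For each sheaf $\cA$ there is a constant $c$ with the following property. For all $d$ and $s$, the pairs $(\rho,\psi)$, where $\rho\in R_d$ and $\psi:\cA\to\rho$ is a morphism whose image has $\chi\le s$, form a constructible set of dimension at most $\dim R_d+ds+c$.
\end{lemma}

\begin{proof}
The kernel $\cN$ of $\psi$ varies in a finite union of products of Grassmannians, of dimension $c$ say. Given $\cN$, the morphism is determined by injections $(\cA/\cN)_v\to\C^d$. These prescribe $\rho_f$ on a subspace of dimension $\dim(\cA/\cN)_f$. The pairs with kernel $\cN$, if there are any, therefore have dimension $\dim R_d+d\,\chi(\cA/\cN)$.
\end{proof}

\subsection{Stable sheaves inside a tensor product}

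The following rigidity statement is the reason why the only exceptional boxes are cyclic.

\begin{theorem}\label{circleT}
Let $\cB$ and $\cC$ be folded and nonnegative, and let $\cU\subset\cB\otimes\cC$ be stable. Then $\cU$ is the pushforward of a local system on an immersed circle.
\end{theorem}

\begin{proof}
We use induction on the total dimension of $\cU$ minus the number of cells in its support. Since $\cU$ is folded and stable, its support is a connected subgraph, and we may assume that it is all of $\Theta$. There is no vertex of valence one: deleting it together with its edge would leave a proper nonzero subsheaf with $\chi\le0$. If $\Theta$ is a circle, $\chi(\cU)=0$ forces all the maps to be bijective, and we are done. So assume that $b_1(\Theta)\ge2$.

Suppose that $\cC$ has a proper nonzero subsheaf $\cC_0$ with $\chi(\cC_0)=0$ and $\cC/\cC_0$ folded. Both $\cC_0$ and $\cC/\cC_0$ are nonnegative, and by Lemma~\ref{nonnegativeL} the sheaf $\cU$ embeds in the product of $\cB$ with one of them. So we may assume that there is no such $\cC_0$.

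Take $d$ large, and let $Z\subset R_d$ be the set of $\rho$ that receive a nonzero morphism from $\cC$. It is not empty. The morphisms $\cC\to\rho$ are the solutions of a linear system with $d\chi(\cC)$ more unknowns than equations. We claim that $\cC$ embeds in every $\rho\in Z$ outside a closed subset $Z'\subset R_d$ of codimension at least two.
\begin{itemize}
\item If $\chi(\cC)=0$, then $Z$ is the zero set of one determinant. The image of a nonzero, non-injective morphism has $\chi\le-1$. By Lemma~\ref{countL}, such morphisms occur only in codimension at least $d-c$.
\item If $\chi(\cC)>0$, then $Z=R_d$, and every $\rho$ receives a space of morphisms of dimension at least $d\chi(\cC)$. The image of a non-injective one has $\chi\le\chi(\cC)-1$. By Lemma~\ref{countL}, the set of $\rho$ receiving no injective one has codimension at least $d-c$.
\end{itemize}
This proves the claim. Fix $\rho\in Z\setminus Z'$.

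In the torus $R_1$, the set of $\tau$ with $\rho\otimes\tau\in Z\setminus Z'$ is a nonempty open part of the zero set of one function, so it has codimension at most one. The coboundaries form a subtorus of codimension $b_1(\Theta)\ge2$. Hence our set meets infinitely many of its cosets. For each $\tau$ in the set, the stable sheaf $\cU\otimes\tau^{-1}$ embeds in the fixed nonnegative sheaf $\cB\otimes\rho$. By Lemma~\ref{nonnegativeL}(4), two of these sheaves, from different cosets, are isomorphic. Thus $\cU\cong\cU\otimes\tau$ for some $\tau$ which is not a coboundary.

Such an isomorphism is a family of automorphisms $a_s$ of the spaces $\cU_s$, with $a_{o(f)}o=oa_f$ and $a_{t(f)}t=\tau_f\,ta_f$. Form a graph $\Theta'$ whose cells are the pairs $(s,\lambda)$, with $\lambda$ an eigenvalue of $a_s$, and in which $(f,\lambda)$ joins $(o(f),\lambda)$ to $(t(f),\tau_f\lambda)$. The projection $\pi:\Theta'\to\Theta$ is an immersion. The generalized eigenspaces form a sheaf $\cU'$ on $\Theta'$ with $\pi_*\cU'=\cU$. It is stable, and it lies in $\pi^*\cB\otimes\pi^*\cC$. If each $a_s$ had a single eigenvalue, $\tau$ would be a coboundary. So $\Theta'$ has more cells than $\Theta$, and by Lemma~\ref{nonnegativeL}(2) the induction hypothesis applies to $\cU'$.
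\end{proof}

\subsection{From sheaves to subgroups}

Now let $\Theta$ be the rose with vertex $v$ and edges $x_1,\dots,x_n$. A sheaf $\cA$ defines a $\Lambda$-module, generated by $\cA_v$ with the relations $x_j\,o(a)=t(a)$ for $a\in\cA_{x_j}$. Morphisms $\cA\to\rho$ are the same as homomorphisms from this module to the representation $\rho$. The presentation matrix is $\partial_\cA$, up to rescaling and renaming the variables. So by \eqref{nullityE}, the dimension of the module after tensoring with $\D$ is the largest $\chi$ of a quotient of $\cA$. If $\cA$ is folded the relations are independent over $\Lambda$, as one sees by looking at an outermost edge of the support of a dependence in the Cayley tree. Hence short exact sequences of folded sheaves give short exact sequences of modules.

Let $K\le X$ be finitely generated. A \emph{graph for $K$} is a finite connected subgraph $\Gamma$ of the Schreier graph on $X/K$ that contains the base vertex and all cycles, and maps onto $\Theta$. Let $\cE(\Gamma)$ be the pushforward of the constant sheaf $\C$; its spaces have the cells of $\Gamma$ as bases. Let $\cQ(\Gamma)$ be the subsheaf of vectors with coordinate sum zero. These sheaves are folded, their modules are $\C[X/K]$ and $Q(K,X)$, and $\chi(\cQ(\Gamma))=n-{\rm rk}\,K$.

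\begin{lemma}\label{momentL}
Let $\cN\subset\cQ(\Gamma)$ be a subsheaf such that $\cT=\cQ(\Gamma)/\cN$ is folded. There is a morphism $\mu:\cN\to\cT\otimes\cT$ with this property: if $\mu=0$, then $\cN$ is the kernel of $\cE(\Gamma)\to\cE(\Gamma')$ for some quotient graph $\Gamma'$ of $\Gamma$ immersed in $\Theta$. In that case $\Gamma'$ is a graph for a subgroup of rank $n-\chi(\cT)$ containing $K$.
\end{lemma}

\begin{proof}
Write $\bar e$ for the class of a cell $e$ in $\cE(\Gamma)/\cN$, and put $\mu(\sum c_ee)=\sum c_e\,\bar e\otimes\bar e$. Taking the coordinate sum in either factor gives $\sum c_e\bar e$, which is zero on $\cN$. So $\mu$ maps $\cN$ into $\cT\otimes\cT$.

Suppose that $\mu=0$. For each cell $s$ of $\Theta$, the functions on the cells over $s$ that annihilate $\cN_s$ include the constants and are closed under multiplication. They are therefore the functions constant on the classes of a partition, and $\cN_s$ is spanned by differences of cells in one class. Since $\cN$ is a subsheaf, the partitions define a quotient graph $\Gamma'$. It is immersed because $\cE(\Gamma)/\cN$ is an extension of $\C$ by $\cT$, hence folded.
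\end{proof}

\begin{theorem}[Jaikin-Zapirain \cite{Jaikin}]\label{rankT}
Let $K\le X$ be finitely generated, and let $r$ be the least rank of a subgroup containing it. Then $\dim\D\otimes_\Lambda Q(K,X)=n-r$.
\end{theorem}

\begin{proof}
If $K\le K'$ and $K'$ has rank $r$, the quotient $Q(K',X)$ has $n$ generators and $r$ relations. So the dimension is at least $n-r$.

Let $\Gamma$ be a graph for $K$. Among the subsheaves of $\cQ(\Gamma)$ with least $\chi$, choose a maximal one $\cN$, and put $\cT=\cQ(\Gamma)/\cN$. The dimension in question is $\chi(\cT)$. Every quotient of $\cN$ has $\chi\le0$, and every nonzero subsheaf of $\cT$ has $\chi>0$. In particular $\cT$ is folded, since an edge vector with a zero image generates a subsheaf with $\chi\le0$. By Lemma~\ref{momentL} it is enough to show that $\mu=0$.

If not, the image of $\mu$ is a nonzero subsheaf with $\chi\le0$ of the nonnegative sheaf $\cT\otimes\cT$, so it contains a stable subsheaf. By Theorem~\ref{circleT} there are an immersed circle $\pi$ and a nonzero local system in $\pi^*\cT\otimes\pi^*\cT$. Contracting with all linear forms on the first factor gives a nonzero local system $\cL\subset\pi^*\cT$. By Lemma~\ref{nonnegativeL}(3), the image of $\pi_*\cL\to\cT$ has $\chi\le0$. It is not zero, which is a contradiction.
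\end{proof}

Recall that $K$ is \emph{malnormal} in $K'$ if $K\cap hKh^{-1}=1$ for all $h\in K'\setminus K$.

\begin{theorem}\label{atomT}
Let $K<K'\le X$ have rank $n$. Suppose that no subgroup of smaller rank contains $K$, and that $K$ is malnormal in $K'$. If the Jacobian of $K\to K'$ is not irreducible over $\Lambda$, there is a subgroup of rank $n$ strictly between $K$ and $K'$.
\end{theorem}

\begin{proof}
The Jacobian is nonsingular, by Theorem~\ref{rankT} and the chain rule. By hypothesis it is equivalent to a product $AB$ of non-invertible square matrices. So $Q(K,K')$ maps onto ${\rm coker}\,B\ne0$, with a finitely generated kernel $J\cong{\rm coker}\,A\ne0$. Choose a graph $\Gamma$ for $K$ that supports generators of $J$ and whose image $\Gamma'$ is a graph for $K'$. Put $\cQ=\cQ(\Gamma)$ and let $\cQ_0$ be the kernel of $\cE(\Gamma)\to\cE(\Gamma')$. Then $\chi(\cQ)=\chi(\cQ_0)=0$, the module of $\cQ_0$ is $Q(K,K')$, and $\cQ$ is nonnegative by Theorem~\ref{rankT}.

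The vertex vectors lying in $J$, and the edge vectors mapping to them, form a nonzero subsheaf $\cN_1\subset\cQ_0$. The quotient $\cQ_0/\cN_1$ is nonzero and folded, and its module is ${\rm coker}\,B$. For large $d$ it embeds in some $\rho\in R_d$. The set of $\rho$ receiving a nonzero morphism from it is therefore nonempty. It is defined by $\det\rho(B)=0$, so it has codimension at most one. By Lemma~\ref{countL}, some nonzero morphism has an image with $\chi\ge0$. Its kernel in $\cQ_0$ is a subsheaf $\cN_0$ such that
$$
0\ne\cN_0\ne\cQ_0,\qquad\chi(\cN_0)=0,\qquad\cQ/\cN_0\text{ is folded}.
$$

Choose a stable $\cU\subset\cN_0$. It is not the pushforward of a local system on an immersed circle. Otherwise the element $g\ne1$ read along the circle would preserve a nonzero finite-dimensional subspace of $Q(K,K')$. A power of $g$ would fix every point in the support of that subspace. The support contains two cosets of $K$ inside one coset of $K'$, and this contradicts malnormality.

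Enlarge $\cU$ by repeating the following step as long as possible: if an edge vector of $\cQ$ is outside the current subsheaf but one of its images is inside, add the vector and its other image. This does not increase $\chi$ and never leaves $\cN_0$. We arrive at a subsheaf $\cN$ with $\chi(\cN)=0$ such that $\cT=\cQ/\cN$ is folded and nonnegative. By Lemma~\ref{nonnegativeL} and Theorem~\ref{circleT}, the morphism $\mu:\cN\to\cT\otimes\cT$ vanishes on $\cU$. Since $\cT\otimes\cT$ is folded, it also vanishes on each vector that was added. So $\mu=0$. Lemma~\ref{momentL} gives a subgroup of rank $n$, which lies strictly between $K$ and $K'$ because $0\ne\cN\subsetneq\cQ_0$.
\end{proof}

\section{The surface associated to a subgroup}\label{surfaceS}

We use Stallings' construction of dual surfaces (see \cite[\S2.3]{CS}). Let the group of a compact orientable irreducible 3-manifold act on a tree without inversions. An equivariant map from the universal cover to the tree, transverse on the boundary to the midpoints of the edges, can be changed in the interior so that the preimage of the midpoints covers a two-sided incompressible surface without spheres. If we may also change the map on a subsurface $R$ of the boundary, components parallel into $R$ can be removed.

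\begin{theorem}\label{realT}
Let $K$ have least rank among the subgroups of $X$ containing $S$.
\begin{enumerate}
\item If $K$ is malnormal in $X$, then $K=K(\Sigma)$ for an incompressible Seifert surface $\Sigma$ in $H$.
\item Let $\Sigma',\Sigma''$ be consecutive surfaces of a chain, with $K(\Sigma')\le K\le K(\Sigma'')$. If $K$ is malnormal in $K(\Sigma'')$, there is such a $\Sigma$ between $\Sigma'$ and $\Sigma''$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\widetilde H$ be the universal cover. The surface $F^+$ lifts homeomorphically to $K\backslash\widetilde H$. Take a finite union of lifted handles that contains this lift and carries $K$, and push the rest of its boundary inwards. We get a handlebody $C$ with group $K$, meeting the boundary of the cover exactly in $F^+$.

The frontier of $C$ is incompressible. Indeed, an essential disc in $C$ missing $F^+$ would put $S$ in a proper free factor of $K$. If instead a curve in the frontier bounds a disc of $\partial C$ containing $F^+$, then $S=K=1$ and the frontier consists of discs.

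Let $\widetilde C\subset\widetilde H$ be the preimage of $C$. Call the components of the frontiers of its translates \emph{walls}. Each wall is contractible and separates $\widetilde H$. Each lift of $F^+$ lies in exactly one translate of $\widetilde C$, so each lift of a component of $\gamma$ lies in exactly one wall.

We claim that no wall $W$ separates two lifts of $F^+$ contained in $\widetilde C$. This is clear for walls of $\widetilde C$. Suppose that $W$ belongs to $h\widetilde C$, with $h\notin K$. Since $K\cap hKh^{-1}=1$ and $C$ is compact, $\widetilde C\cap h\widetilde C$ is compact, and it misses $\partial\widetilde H$. After a perturbation, $W\cap\widetilde C$ is a compact surface whose boundary curves bound discs in the walls of $\widetilde C$. Adding these discs gives a mod $2$ cycle in the interior of the contractible manifold $\widetilde H$. So a path in $\widetilde C$ that joins the two lifts and avoids the frontier crosses $W$ an even number of times. This proves the claim.

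Call two lifts of $F^\pm$ equivalent if no wall separates them. The two lifts on either side of a boundary component of a wall $W$ are separated by $W$ alone. By the claim, their classes do not depend on the boundary component. So there is a graph $T$ with the classes as vertices and the walls as edges. It is connected because $\partial\widetilde H$ is, and each edge separates it, so it is a tree. The lifts of $F^+$ in $\widetilde C$ form one whole class, with stabilizer $K$. In particular $X$ acts without inversions.

Map $\partial\widetilde H$ to $T$ equivariantly, sending a collar of each lift of $\gamma$ across its edge and the rest of each lift of $F^\pm$ to its class. Extend this map over $\widetilde H$, take an incompressible dual surface, and let $\Sigma$ be the union of its components with boundary. Then $\partial\Sigma=\gamma$.

Let $W'$ be a lift of a component of $\Sigma$, mapped to the midpoint of the edge $W$. Then $\partial W'\subset\partial W$, and the stabilizer of $W'$ lies in that of $W$. As $W$ is contractible, the inclusion of boundaries extends to an equivariant map $W'\to W$. The induced map of compact quotient surfaces is injective on the boundary, so it has degree $\pm1$. It is therefore onto on fundamental groups and on boundaries, and $\partial W'=\partial W$. Thus the lifts of $\Sigma$ separate the lifts of $F^\pm$ exactly as the walls do, and $K(\Sigma)=K$.

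(2) The argument did not use that $F^-$ is connected, so it applies to the handlebody $P(\Sigma'')$. Shrink $P(\Sigma')$ away from the collar of $\gamma$. Since $K(\Sigma')\le K$, the map to $T$ can be taken constant on each lift of $P(\Sigma')$. Then construct the dual surface in the region between $\Sigma'$ and $\Sigma''$, which is $\pi_1$-injective.
\end{proof}

\begin{theorem}\label{corankT}
The corank of $\M$ is the maximum of $\frac12(\chi(\Sigma)-\chi(F))$ over the Seifert surfaces $\Sigma$ in $H$. The surface $F$ is minimal if and only if $\M$ is nonsingular.
\end{theorem}

\begin{proof}
By Theorem~\ref{rankT} the corank is $n-r$, where $r$ is the least rank of a subgroup containing $S$. By \eqref{bettiE}, $\frac12(\chi(\Sigma)-\chi(F))\le n-r$ for every $\Sigma$. Choose $K$ maximal among the subgroups of rank $r$ containing $S$. If $K\cap hKh^{-1}\ne1$, the free group $\langle K,h\rangle$ has $r+1$ generators that satisfy a nontrivial relation. Its rank is then at most $r$, so $h\in K$. Thus $K$ is malnormal, and the surface given by Theorem~\ref{realT} attains the bound. The second statement follows from Lemma~\ref{localL}.
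\end{proof}

From now on we fix a maximal chain, with the notation of \eqref{factorE}. Let $P_i=P(\Sigma_i)$, and let $N_i$ be the region between $\Sigma_{i-1}$ and $\Sigma_i$. By an \emph{essential annulus} in $N_i$ we mean a properly embedded incompressible annulus with both boundary curves in one of these two surfaces, and not parallel into that surface.

\begin{lemma}\label{annulusL}
If $N_i$ contains an essential annulus $A$, the box $A_i$ is cyclic.
\end{lemma}

\begin{proof}
Suppose first that $\partial A\subset\Sigma_{i-1}$. Attach a neighbourhood of $A$ to $P_{i-1}$. The new frontier is obtained by cutting $\Sigma_{i-1}$ along $\partial A$ and inserting two copies of $A$. It has Euler characteristic $\chi(F)$ and contains no sphere. Since $F$ is minimal, any closed component is a torus. There is at most one, formed by a copy of $A$ and an annulus $A'\subset\Sigma_{i-1}$. It bounds a submanifold $V\subset N_i$ which is $\pi_1$-injective in $H$, hence a solid torus. The annulus $A'$ winds $k\ge2$ times around $V$, because $A$ is essential. If this torus occurs, attach $V$ too.

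The result is $P(\Sigma)$ for a minimal surface $\Sigma$ between $\Sigma_{i-1}$ and $\Sigma_i$. By excision, the module $Q(K_{i-1},K(\Sigma))=H_1(P(\Sigma),P_{i-1};\Lambda)$ is
$$
H_1(A,\partial A;\Lambda)=\frac{\Lambda}{\Lambda(x-1)}\qquad\text{or}\qquad H_1(V,A';\Lambda)=\frac{\Lambda}{\Lambda(1+x+\dots+x^{k-1})},
$$
where $x$ is the core of $A$ or of $V$. It is not zero, so $\Sigma$ is not parallel to $\Sigma_{i-1}$. By maximality it is parallel to $\Sigma_i$, and $A_i$ is cyclic.

If $\partial A\subset\Sigma_i$, apply the same argument with the orientation of $F$ reversed. It shows that $N_i$ is a collar of $\Sigma_i$ with either $A\times I$ attached along $\partial A\times I$, or $V$ attached along $A'$. Then $(\text{core of }A)\times I$, respectively $A'$, is an incompressible annulus with boundary in $\Sigma_{i-1}$. It is essential, since each of its sides either is $V$ or meets $\Sigma_i$. So the first case applies.
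\end{proof}

Subgroups that are not malnormal are handled by two known results. Let $K$ be free of rank $n$, and suppose that one of the groups below maps onto a free group of rank $n$, injectively on $K$.
\begin{itemize}
\item[(a)] For $\langle K,w\mid w^k=u\rangle$, with $k\ge2$ and $u\in K$ not a proper power, $u$ belongs to a basis of $K$ (Baumslag and Steinberg \cite{BS}).
\item[(b)] For $\langle K,h\mid h^{-1}uh=v\rangle$, with $u,v$ generating non-conjugate maximal cyclic subgroups of $K$, we have $K=K^\circ*\langle u\rangle$ with $v$ conjugate into $K^\circ$, or the same with $u$ and $v$ exchanged (the dependence theorem of Louder and Wilton \cite{LW}).
\end{itemize}
In both cases the group is itself free of rank $n$, so the surjection is an isomorphism.

\begin{lemma}\label{splitL}
Let $K<K'$ be free of rank $n\ge2$, and suppose that every subgroup strictly between them has larger rank. If $K$ is not malnormal in $K'$, then $K'$ acts on a tree without inversions or a global fixed point, with cyclic edge stabilizers and with $K$ fixing a vertex.
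\end{lemma}

\begin{proof}
There are $h\in K'\setminus K$ and $w\in K'$, not a proper power, such that $K$ meets both $\langle w\rangle$ and $h^{-1}\langle w\rangle h$ nontrivially. Suppose that $w\notin K$, and let $u=w^k$ generate $K\cap\langle w\rangle$. The group $\langle K,w\rangle$ has rank at most $n$, so it is $K'$. By (a), $K'=K*_{u=w^k}\langle w\rangle$. The case $h^{-1}wh\notin K$ is the same.

In the remaining case $u=w$ and $v=h^{-1}wh$ lie in $K$. They generate non-conjugate subgroups of $K$, since $\langle w\rangle$ is its own normalizer and $h\notin K$. Again $\langle K,h\rangle=K'$, and by (b) this is an HNN extension of $K$. In each case take the Bass--Serre tree.
\end{proof}

\begin{theorem}\label{mainT}
Suppose that $F$ is minimal and is not a fibre, and let $\Sigma_0,\dots,\Sigma_m$ be any maximal chain. Then $\M$ is equivalent to a block triangular matrix with diagonal boxes $A_1,\dots,A_m$, and every $A_i$ is irreducible or cyclic.
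\end{theorem}

\begin{proof}
The triangular form comes from \eqref{factorE}. Suppose that $A_i$ is neither irreducible nor cyclic. By Lemma~\ref{annulusL}, $N_i$ contains no essential annulus.

We first show that $K_{i-1}$ is malnormal in $K_i$. If not, some nontrivial element preserves two lifts of $P_{i-1}$ to the universal cover of $P_i$. It then preserves two distinct lifts of components of $\Sigma_{i-1}$ bordering one lift of a component of $N_i$. This gives a $\pi_1$-injective map of an annulus into the pair $(N_i,\Sigma_{i-1})$ which cannot be homotoped, as a map of pairs, into $\Sigma_{i-1}$. By the annulus theorem \cite[Chapter VIII]{Jaco} there is an embedding with the same properties, a contradiction. In particular $n\ge2$.

By Theorem~\ref{corankT}, no subgroup of rank less than $n$ contains $S$. So Theorem~\ref{atomT} gives a subgroup $K$ of rank $n$ strictly between $K_{i-1}$ and $K_i$, and we choose it maximal. If $K$ is malnormal in $K_i$, Theorem~\ref{realT}(2) gives a surface $\Sigma$ between $\Sigma_{i-1}$ and $\Sigma_i$ with $K(\Sigma)=K$. It is minimal by \eqref{bettiE}, and parallel to neither by Lemma~\ref{parallelL}. This contradicts the maximality of the chain.

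Otherwise take the tree of Lemma~\ref{splitL}, and an equivariant map to it from the universal cover of $P_i$ that is constant near each lift of $P_{i-1}$. We obtain an incompressible dual surface in $N_i$, with boundary in $\Sigma_i$ and no component parallel into $\Sigma_i$. It is nonempty because there is no global fixed point. Its components have cyclic fundamental groups, and none is a disc since $\Sigma_i$ is incompressible. So they are essential annuli, again a contradiction.
\end{proof}

\section{Consequences for knots and diagrams}\label{applicationsS}

\begin{corollary}\label{uniqueC}
Let $L$ be a non-fibred knot with a minimal genus Seifert surface $F$ whose exterior is a handlebody, and suppose that $\M$ is not cyclic. Then $F$ is the only minimal genus Seifert surface, up to isotopy in the knot exterior, if and only if $\M$ is irreducible.
\end{corollary}

\begin{proof}
Any two minimal genus Seifert surfaces are joined, up to isotopy, by a sequence of such surfaces in which consecutive terms are disjoint \cite{ST}. Disjoint isotopic ones are parallel \cite[\S5]{Waldhausen}. So $F$ is unique exactly when $F^+,F^-$ is a maximal chain. If it is, $\M$ is irreducible by Theorem~\ref{mainT}. If it is not, \eqref{factorE} has at least two non-invertible factors.
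\end{proof}

The hypothesis on $F$ holds for all homogeneous knots, in particular for alternating and positive ones. We now determine all the diagrams whose projection surface is minimal.

Let $B$ be a block of the Seifert graph, drawn on the projection sphere. After an isotopy, its surface consists of a disc in the sphere at each vertex and a half-twisted band along each edge. A vertex is \emph{up} or \emph{down} according to the direction of the positive side of its disc. At its midpoint, the positive side of the band of an edge $e$ faces one of the adjacent regions, which we call $R(e)$. If edges are directed from up to down, $R(e)$ is on one side for positive edges and on the other side for negative edges.

\begin{corollary}\label{colourC}
For a connected diagram the following conditions are equivalent.
\begin{enumerate}
\item The projection surface is minimal.
\item For every block $B$ and every colouring of its vertices using $c$ colours, with no colour shared by an up and a down vertex, there are at least $c+{\rm rk}(B)-1$ different triples
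$$
(\text{colour of }u,\ \text{colour of }v,\ R(e)),
$$
where $e=uv$ runs over the edges of $B$, with $u$ up.
\item For every block, the equations $z_u-y_{R(e)}z_v=w_{R(e)}$, one for each edge $e=uv$ with $u$ up, are linearly independent over the free skew field on the variables $y_R$. The unknowns are the $z_v$ and the $w_R$.
\end{enumerate}
They can be tested in deterministic polynomial time in the number of crossings.
\end{corollary}

\begin{proof}
By Theorems~\ref{blocksT} and~\ref{corankT} we may assume that there is one block $B$. The exterior of its surface retracts to the graph $\Theta$ with two vertices, above and below the sphere, and one edge through each region. The homomorphism $\varphi$ is induced by the map $B\to\Theta$ sending $e$ to $R(e)$. (Graph maps of this kind are used in \cite{GP} to detect fibres.)

A colouring with $t$ triples defines a quotient graph of rank $t-c+1$ through which this map factors. So $S$ lies in a subgroup of at most that rank. Conversely, if $S\le K$, lift $B$ to the cover of $\Theta$ defined by $K$ and colour each vertex by its image. The image is a subgraph of rank $t-c+1\le{\rm rk}\,K$. Hence (1) and (2) are equivalent, by Theorems~\ref{rankT} and~\ref{corankT}.

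The equations in (3) define the twisted $1$-cocycles of the mapping cone of $B\to\Theta$. The coboundaries have dimension two, and the dimension of the cohomology is the corank of $\M$. By Euler's formula there are two more unknowns than equations. So (3) says that the corank is zero. Finally, the rank of a linear matrix with rational coefficients over the free skew field can be computed in deterministic polynomial time \cite{GGOW}.
\end{proof}

\begin{example}\label{annulusE}
For an unknotted annulus with $k\ge2$ full twists, $\M$ is equivalent to $1+x+\dots+x^{k-1}$. Every minimal surface in $H$ is parallel to $F^+$ or $F^-$, yet the polynomial factors when $k\ge3$. So the cyclic boxes cannot be omitted from Theorem~\ref{mainT}.
\end{example}

\begin{example}
The standard diagram of the pretzel knot $P(2p+1,2q+1,2r+1)$ has a single block. In suitable bases $S$ is generated by $(b^{-1}a)^{q+1}a^p$ and $b^{r+1}(a^{-1}b)^q$; see \cite[\S3]{Johnson}. For $P(-3,5,7)$ the ordinary Seifert matrix is singular. But the two words do not commute, so no cyclic subgroup contains them, and $\M$ is nonsingular. For $P(3,1,3)$ we get
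$$
\M=\begin{pmatrix}b^{-1}(1+a)&-b^{-1}\\0&1+b\end{pmatrix},
$$
with two non-invertible boxes. So even for an alternating diagram the triangular form given by the blocks need not be the finest one.
\end{example}

\begin{remark}
When $F$ is not minimal, Theorem~\ref{corankT} finds the best surface disjoint from $F$, and we do not claim that it computes the genus of $L$. The exterior of the new surface need not be a handlebody, so the step cannot simply be repeated. We do not know whether Theorem~\ref{mainT} has an analogue for such exteriors.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banks} J. E. Banks, Homogeneous links, Seifert surfaces, digraphs and the reduced Alexander polynomial, \emph{Geom. Dedicata} 166 (2013), 67--98.

\bibitem{BS} G. Baumslag and A. Steinberg, Residual nilpotence and relations in free groups, \emph{Bull. Amer. Math. Soc.} 70 (1964), 283--284.

\bibitem{Cohn} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

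\bibitem{Cromwell} P. R. Cromwell, Homogeneous links, \emph{J. London Math. Soc.} (2) 39 (1989), 535--552.

\bibitem{CS} M. Culler and P. B. Shalen, Varieties of group representations and splittings of 3-manifolds, \emph{Ann. of Math.} 117 (1983), 109--146.

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} 52 (2004), B52f.

\bibitem{FK} S. Friedl and T. Kim, Taut sutured manifolds and twisted homology, \emph{Math. Res. Lett.} 20 (2013), 289--303.

\bibitem{Friedman} J. Friedman, Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture, \emph{Mem. Amer. Math. Soc.} 233 (2015), no. 1100.

\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, Operator scaling: theory and applications, \emph{Found. Comput. Math.} 20 (2020), 223--290.

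\bibitem{GP} D. Gir\~ao and J. S. Purcell, State graphs and fibered state surfaces, \emph{Algebr. Geom. Topol.} 20 (2020), 987--1014.

\bibitem{HKV} J. W. Helton, I. Klep and J. Vol\v{c}i\v{c}, Geometry of free loci and factorization of noncommutative polynomials, \emph{Adv. Math.} 331 (2018), 589--626.

\bibitem{Hempel} J. Hempel, \emph{3-Manifolds}, Princeton University Press, 1976.

\bibitem{Herrmann} G. Herrmann, Sutured manifolds and $\ell^2$-Betti numbers, \emph{Q. J. Math.} 74 (2023).

\bibitem{Jaco} W. Jaco, \emph{Lectures on Three-Manifold Topology}, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

\bibitem{Jaikin} A. Jaikin-Zapirain, Free groups are $L^2$-subgroup rigid, arXiv:2403.09515.

\bibitem{JKS} A. Jaikin-Zapirain, M. Kudlinska and P. S\'anchez-Peralta, Thurston norm, polytopes and splitting complexity, arXiv:2606.31774.

\bibitem{Johnson} J. Johnson, Residual torsion-free nilpotence, bi-orderability and pretzel knots, arXiv:2008.13353.

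\bibitem{Juhasz} A. Juh\'asz, Knot Floer homology and Seifert surfaces, \emph{Algebr. Geom. Topol.} 8 (2008), 603--608.

\bibitem{King} A. D. King, Moduli of representations of finite dimensional algebras, \emph{Quart. J. Math. Oxford} 45 (1994), 515--530.

\bibitem{Kobayashi} T. Kobayashi, Uniqueness of minimal genus Seifert surfaces for links, \emph{Topology Appl.} 33 (1989), 265--279.

\bibitem{Lewin} J. Lewin, Fields of fractions for group algebras of free groups, \emph{Trans. Amer. Math. Soc.} 192 (1974), 339--346.

\bibitem{LW} L. Louder and H. Wilton, Negative immersions for one-relator groups, \emph{Duke Math. J.} 171 (2022), 547--594.

\bibitem{Manchon} P. M. G. Manch\'on, Homogeneous links and the Seifert matrix, \emph{Pacific J. Math.} 255 (2012), 373--392; arXiv:1102.0890.

\bibitem{ST} M. Scharlemann and A. Thompson, Finding disjoint Seifert surfaces, \emph{Bull. London Math. Soc.} 20 (1988), 61--64.

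\bibitem{Stallings} J. R. Stallings, Constructions of fibred knots and links, \emph{Proc. Sympos. Pure Math.} 32, part 2 (1978), 55--60.

\bibitem{Waldhausen} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} 87 (1968), 56--88.

\end{thebibliography}

\end{document}
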